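# Free energy of $\mathcal N=4$ super Yang-Mills in Higgs phase at finite coupling and long-distance forces between non-extremal D3-branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $\mathcal N=4$ super Yang-Mills theory with $U(N+K)$ broken to $U(N)\times U(K)$, at a temperature $T$ far below the W-boson mass $M$. The leading $M$-dependent term in the free energy, of order $T^8/M^4$, describes the attraction between two groups of non-extremal D3-branes. We express its coefficient, for any $N$, $K$ and coupling, through thermal one-point functions of the unbroken theory. For $K=1$ and large $N$ it is proportional to $f^2+\frac16(\lambda f')^2+\sigma$. Here $f(\lambda)$ is the usual interpolating function of the conformal phase, and $\sigma(\lambda)$ is the expectation value of a single-particle operator of dimension 8. With $f=\frac34$ and $\sigma=0$ this reproduces the supergravity probe potential, including its numerical factor. At weak coupling we show that $\sigma=O(\lambda^2)$, which fixes the coefficient through relative order $\lambda^2\ln\lambda$. Its three-loop value is $\frac{16}{9}$ of the supergravity one, which disproves their conjectured equality. At strong coupling we find the $\lambda^{-3/2}$ term without assuming that the probe action is free of $\alpha'$ corrections. We also obtain the potential between two black branes of comparable charge, and all power corrections in $T/M$ at three loops.

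## 1. Introduction

The free energy of large $N$ $\mathcal N=4$ SYM theory in the conformal phase is $-\frac{\pi^2}{6}f(\lambda)N^2V_3T^4$. The function $f$ goes from 1 at weak coupling to the black D3-brane value $\frac34$ at strong coupling [2,3].

Tseytlin and Yankielowicz [1] extended this comparison to the Higgs phase, by interpreting the potential of a D3-brane probe outside the horizon as a gauge theory free energy. At large separation the first term that depends on the position of the probe can be written as

$$F_1=-\frac{\pi^2}{144}\,V_3\,N\lambda^2\,h(\lambda)\,\frac{T^8}{M^4}\ , \tag{1.1}$$

and supergravity gives $h(\infty)=\frac9{16}$. They observed that a term of the same form arises at three loops, as the thermal average of the one-loop $F^4$ interaction. They did not compute its coefficient, but expected $h$ to be a non-trivial function. Kiritsis [4] conjectured instead that perturbation theory reproduces the supergravity coefficient, and proposed the three-loop computation as a test. To our knowledge that computation has not been done, and no relation between $h$ and $f$ has been found.

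Our aim is to determine the structure of $h$ at all couplings. We shall show that

$$h(\lambda)=f(\lambda)^2+\tfrac16\big[\lambda f'(\lambda)\big]^2+\sigma(\lambda)\ , \tag{1.2}$$

where $\sigma$ is the thermal expectation value of the operator dual to the volume of $S^5$. It vanishes in both limits,

$$\sigma(\lambda\ll1)=O(\lambda^2)\ ,\qquad \sigma(\lambda\gg1)=\tfrac{675}{128}\,\zeta(3)\,\lambda^{-3/2}+\dots\ . \tag{1.3}$$

The supergravity number $\frac9{16}$ is thus the square of the $\frac34$ in the entropy. With $\bar\lambda=\lambda/\pi^2$ the two expansions are

$$h=1-3\bar\lambda+2(3+\sqrt2)\,\bar\lambda^{3/2}+3\bar\lambda^2\ln\bar\lambda+O(\bar\lambda^2)\ , \tag{1.4}$$

$$h=\tfrac9{16}\Big[1+\tfrac{105}{8}\,\zeta(3)\,\lambda^{-3/2}+\dots\Big]\ . \tag{1.5}$$

The second corrects the coefficient given in [1]. Equation (1.2) is a limit of a formula, (3.12) below, which holds for finite $N$, $K$ and complex coupling. It therefore also applies when neither group of branes is a probe, and no static supergravity solution is available.

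Several ingredients are known.

- Averaging the $F^4$ term to get a static force goes back to Maldacena [5] and to [1]. Wirstam, and Paik and Yaffe, used four-derivative terms in the same way in the abelian phase of $\mathcal N=2$ theory [6].
- The role of the dimension 8 operator in D3-brane physics was studied in [7], and at finite temperature in [8].
- Its single-trace and double-trace versions, the latter of the form $TT+O_\tau O_{\bar\tau}$, are described in [9].
- The single-particle basis of BPS operators is that of [10].

The step taken here is to apply the single-particle decomposition to the exactly known $F^4$ coupling. Its double-trace part is then fixed by thermodynamics, and the remainder can be controlled at both weak and strong coupling.

The derivations use standard effective field theory, large $N$ factorisation and the non-renormalisation results quoted below. AdS/CFT is needed only for the strong-coupling values of $f$ and $\sigma$. We do not determine these two functions at intermediate coupling, and we do not discuss $T\gtrsim M$.

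In section 2 we write the long-distance probe potential in a form suited to comparison with SYM theory. In section 3 we derive the general formula and (1.2). Section 4 treats weak coupling, and section 5 the $\alpha'^3R^4$ correction. In the Appendix we find all power corrections to the three-loop free energy.

## 2. Supergravity expression for long-distance D3-brane potential

We normalise the SYM Lagrangian as $-g^{-2}\,\mathrm{tr}[\frac12F^2+(DX)^2+\dots]$, so that $g^2=4\pi g_s$ and $\lambda=g^2N$. The W-boson mass $M$ is a difference of eigenvalues of $X$. The parameter $\lambda$ is the same as in [1], and the variable $U$ used there is $2\pi M$.

Set the AdS radius to 1 and consider the $SO(6)$ invariant Einstein-frame metric

$$ds_{10}^2=e^{-\frac{10}3\nu}ds_5^2+e^{2\nu}d\Omega_5^2\ . \tag{2.1}$$

The flux through the sphere is quantised, so the magnetic part of the 5-form is $4\,\mathrm{vol}(S^5)$. Its dual, the electric part, is $4e^{-\frac{40}3\nu}\mathrm{vol}_5$. Including the dilaton $\Phi$, the 5-d action is

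$$\frac{N^2}{8\pi^2}\int d^5x\sqrt{-g_5}\,\Big[R+12-\tfrac12(\partial\Phi)^2-\tfrac{40}3\big((\partial\nu)^2+32\nu^2\big)+\dots\Big]\ . \tag{2.2}$$

A homogeneous state without sources has the expansion

$$ds_5^2=\frac{dz^2+G_{\mu\nu}dx^\mu dx^\nu}{z^2}\ ,\quad G=\eta+z^4t+\dots\ ,\quad \Phi=\Phi_4z^4+\dots\ ,\quad\nu=\nu_8z^8+\dots\ , \tag{2.3}$$

with $\mathrm{tr}\,t=0$. Let $\ell=\frac14F^a_{\mu\nu}F^{a\mu\nu}+\dots$ be the exactly marginal operator, written with canonical fields. The standard dictionary [11] gives

$$\langle T_{\mu\nu}\rangle=\frac{N^2}{2\pi^2}\,t_{\mu\nu}\ ,\qquad \langle\ell\rangle^2=\Big(\frac{N^2}{2\pi^2}\Big)^2\Phi_4^2\ . \tag{2.4}$$

Write $\sqrt{-G}=1+az^8+\dots$, $\varrho=-\ln z$ and $k=\frac12G^{-1}\partial_\varrho G$. Then $k=-2z^4t+\dots$ and $\mathrm{tr}\,k=-8az^8+\dots$. At order $z^8$ the radial Einstein equation is

$$-\partial_\varrho\,\mathrm{tr}\,k-2\,\mathrm{tr}\,k-\mathrm{tr}\,k^2=\tfrac12(\partial_\varrho\Phi)^2\ ,\qquad\text{so that}\qquad a=-\tfrac1{12}\big(\mathrm{tr}\,t^2+2\Phi_4^2\big)\ . \tag{2.5}$$

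A static probe of tension $T_3=N/2\pi^2$ has the potential

$$F=V_3T_3\Big[z^{-4}e^{-\frac{20}3\nu}\sqrt{-G}-C\Big]\ ,\qquad \partial_zC=-4z^{-5}e^{-\frac{40}3\nu}\sqrt{-G}\ . \tag{2.6}$$

Apart from a constant, its leading term is $V_3T_3(2a-20\nu_8)z^4$. Since $M=\sqrt\lambda/(2\pi z)$, this is

$$\frac{F_1}{V_3}=-\frac{\lambda^2}{48\pi^2N^3M^4}\Big[\langle T_{\mu\nu}\rangle\langle T^{\mu\nu}\rangle+2\langle\ell\rangle^2\Big]-\frac{5N\lambda^2}{8\pi^6M^4}\,\nu_8\ . \tag{2.7}$$

A conformal plasma of pressure $p$ has $\langle T_{\mu\nu}\rangle\langle T^{\mu\nu}\rangle=12p^2$. For the black D3-brane, $p=\frac{\pi^2}8N^2T^4$ and $\Phi_4=\nu_8=0$. We recover (1.1) with $h=\frac9{16}$.

## 3. Low temperature expansion in SYM theory

### 3.1. Effective action

Below the scale $M$ the theory consists of the $SU(N)$ and $SU(K)$ conformal theories and two free vector multiplets, all with the original coupling $\tau=\frac\theta{2\pi}+\frac{4\pi i}{g^2}$. They are perturbed by irrelevant operators that preserve 16 supercharges.

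These perturbations were classified in [12]. A half-BPS primary of dimension $4+n$ gives, on acting with $Q^4\bar Q^4$, a perturbation of dimension $8+n$ in the rank $n$ symmetric traceless representation of $SO(6)$. All other irrelevant perturbations have dimension at least 10.

The half-BPS primaries of dimension 4 are $P(Z)$, where $Z$ is a complex scalar and $P$ is a gauge invariant quartic polynomial. We normalise them so that their value on the moduli space is the classical one. Let $X=g\phi^aT^a$ with $\mathrm{tr}\,T^aT^b=\frac12\delta^{ab}$, and $P(X)=P_{abcd}\phi^a\phi^b\phi^c\phi^d$ with $P_{abcd}$ symmetric. The corresponding perturbation is

$$\mathcal O[P]=P_{abcd}\Big[(\partial\phi^a\!\cdot\partial\phi^b)(\partial\phi^c\!\cdot\partial\phi^d)+F^a_{\mu\nu}F^{b\,\nu\rho}F^c_{\rho\kappa}F^{d\,\kappa\mu}-\tfrac14F^a_{\mu\nu}F^{b\,\mu\nu}F^c_{\rho\kappa}F^{d\,\rho\kappa}+\dots\Big]\ , \tag{3.1}$$

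where we display only the terms with a single scalar direction or with gauge fields alone.

At a generic point $v$ of the moduli space the four-derivative action is one-loop exact [13]:

$$\delta L=\frac1{16\pi^2}\,\mathcal O[P_v]\ ,\qquad P_v(X)=\sum_{\alpha>0}\frac{\alpha(X)^4}{|\alpha(v)|^4}\ , \tag{3.2}$$

where the sum is over positive roots.

As we need every component of $P_v$, let us recall why this holds, following the harmonicity arguments of [12,14]. For rank $r=1$ it is the theorem of Dine and Seiberg. In general, the vertex with two more undifferentiated scalars is a six-field half-BPS term. It is traceless in $SO(6)$, so $P_v$ is harmonic in the $6r$ moduli. Near a point $v\ne0$ with unbroken group $H$, $P_v$ equals the corresponding function for $H$ plus bounded terms, which come from operators of dimension at least 8. By induction on the rank, the difference between $P_v$ and (3.2) is locally bounded away from $v=0$, and so is harmonic there. It is also homogeneous of degree $-4$. Homogeneous harmonic functions in $6r\ge12$ dimensions have degree $\ge0$ or $\le-10$, so the difference vanishes.

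Now return to the $U(N)\times U(K)$ vacuum, where the dimension 8 term is $\mathcal O[P]$ for some $P$. Give the light scalars generic diagonal values much smaller than $M$. Then $\mathcal O[P]$ reduces to the abelian operator built from the restriction of $P$ to diagonal matrices. It must reproduce the $M^{-4}$ term of (3.2), which is the sum over the $NK$ heavy roots. An invariant polynomial is determined by this restriction. Hence, for any $\tau$,

$$\delta L=\frac{1}{16\pi^2M^4}\,\mathcal O\big[\mathrm{tr}_R X^4\big]+\dots\ , \tag{3.3}$$

where $R$ is the bifundamental representation.

The dimension 9 operators are $SO(6)$ vectors, so their averages vanish in the thermal state of the unperturbed theory. Let $p_0=\frac{\pi^2}6T^4$ be the pressure of one free multiplet, and $p_N=(N^2-1)\,p_0f_N(\tau)$ that of the $SU(N)$ theory. Then

$$\frac F{V_3}=-p_N-p_K-2p_0+\frac{F_1}{V_3}+O\Big(\frac{T^{10}}{M^6}\Big)\ ,\qquad \frac{F_1}{V_3}=-\frac{\big\langle\mathcal O[\mathrm{tr}_RX^4]\big\rangle}{16\pi^2M^4}\ . \tag{3.4}$$

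Here $F$ is the effective potential at a fixed value of the modulus. The modulus acquires a mass squared of order $T^8/M^6$, whose resummation affects $F$ only at order $T^{13}/M^9$. The coefficient in $F_1$ is unchanged by redefinitions $M\to M[1+O(T^2/M^2)]$. It is therefore insensitive to the choice of radial coordinate in supergravity.

### 3.2. Thermal average

We need two types of average. The first is in the free theory. To first order, a quartic interaction shifts the free energy by its forward amplitude $\mathcal A$, summed over pairs of thermal particles [15]:

$$\frac{\delta F}{V_3}=-\frac12\sum_{\rm states}\int\frac{d^3p}{(2\pi)^32p}\frac{d^3q}{(2\pi)^32q}\;n_1(p)\,n_2(q)\,\mathcal A(p,q\to p,q)\ . \tag{3.5}$$

For scalars of one $SO(6)$ direction, (3.1) gives the amplitude $2P_{abcd}(s^2+t^2+u^2)$. For colours $a,b$ its forward limit is $4P_{aabb}s^2$. The $16\times16$ states of two massless multiplets form one irreducible massive multiplet, so the forward amplitude is the same for all of them.

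The sum over a multiplet gives $8(n_B+n_F)=8/\sinh(p/T)$, and the angular average of $s^j$ is $(4pq)^j/(j+1)$. With $\Lambda(z)=(1-2^{-z})\zeta(z)$ we find

$$I_j\equiv\int\frac{d^3p}{(2\pi)^32p}\frac{d^3q}{(2\pi)^32q}\,\frac{64\,s^j}{\sinh\frac pT\,\sinh\frac qT}=\frac{4^{j+2}}{\pi^4}\,j!\,(j+1)!\,\Lambda(j+2)^2\,T^{2j+4}\ . \tag{3.6}$$

In particular $I_2=\frac{\pi^4}3T^8=12p_0^2$. Summing over colours,

$$\langle\mathcal O[P]\rangle_{\rm free}=24\,P_{aabb}\;p_0^2\ . \tag{3.7}$$

Note that $3P_{aabb}$ is the Gaussian average of $P$ with $\langle\phi^a\phi^b\rangle=\delta^{ab}$.

The second type of average is for $P=\rho_1\rho_2$, where $\rho_i=\phi^a\phi^a$ is summed over the $i$-th of two decoupled factors. The operator $\rho_i(Z)$ is the primary of the stress tensor multiplet of that factor. Thus $\mathcal O[\rho_1\rho_2]$ is bilinear in the two multiplets. Its coefficients are fixed by the supersymmetry algebra, and can be read off from the Maxwell terms in (3.1).

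In terms of the self-dual and anti-self-dual parts of the field strength, those terms are proportional to $P_{abcd}(F_+^a\!\cdot F_+^b)(F_-^c\!\cdot F_-^d)$. For one field they equal $T_{\mu\nu}T^{\mu\nu}=4(\ell^2+\tilde\ell^2)$, where $\tilde\ell=\frac14F\tilde F$. Of the six ways to assign two fields of each factor to $a,b,c,d$, four give $T_1\cdot T_2$. The other two give $4(\ell_1\pm i\tilde\ell_1)(\ell_2\mp i\tilde\ell_2)$. Hence

$$\mathcal O[\rho_1\rho_2]=\tfrac23\,T_{1\,\mu\nu}T_2^{\mu\nu}+\tfrac43\big(\ell_1\ell_2+\tilde\ell_1\tilde\ell_2\big)+\dots\ . \tag{3.8}$$

The omitted terms contain derivatives of operators, fermionic operators or $SO(6)$ non-singlets, and none of these has a thermal expectation value.

The operators $\ell$ and $\tilde\ell$ generate changes of $\tau$. Up to signs, $\langle\ell\rangle=\tau_2\partial_{\tau_2}p$ and $\langle\tilde\ell\rangle=\tau_2\partial_{\tau_1}p$. Therefore, exactly,

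$$\langle\mathcal O[\rho_1\rho_2]\rangle=8\Big(p_1p_2+\tfrac16\nabla p_1\!\cdot\!\nabla p_2\Big)\ ,\qquad \nabla=\tau_2\,(\partial_{\tau_1},\partial_{\tau_2})\ . \tag{3.9}$$

For free fields this agrees with (3.7).

Next decompose $X=X_1\otimes1-1\otimes X_2+Y$ in the representation $R$. Here $X_1,X_2$ are traceless, $\mathrm{tr}X_i^2=\frac12g^2\rho_i$, and $Y^2=g^2\frac{N+K}{2NK}\chi^2$, with $\chi$ the canonical relative $U(1)$ scalar. Then

$$\begin{aligned}\mathrm{tr}_RX^4={}&K\,\mathrm{tr}X_1^4+N\,\mathrm{tr}X_2^4+6\,\mathrm{tr}X_1^2\,\mathrm{tr}X_2^2+6Y^2\big(K\,\mathrm{tr}X_1^2+N\,\mathrm{tr}X_2^2\big)\\&+NK\,Y^4+4Y\big(K\,\mathrm{tr}X_1^3-N\,\mathrm{tr}X_2^3\big)\ .\end{aligned} \tag{3.10}$$

The last term is odd in a free multiplet and averages to zero. The $Y^4$ term is given by (3.7), and the products of two quadratic factors by (3.9).

The Gaussian average of $\mathrm{tr}X_1^4$ is $g^4(N^2-1)(2N^2-3)/4N$. We accordingly define a function $h_N(\tau)$, equal to 1 in the free theory, by

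$$\langle\mathcal O[\mathrm{tr}X_1^4]\rangle=2g^4p_0^2\,\frac{(N^2-1)(2N^2-3)}N\,h_N\ . \tag{3.11}$$

Collecting the terms, we obtain

$$\boxed{\begin{aligned}F_1={}&-\frac{\pi^2}{144}\,V_3\,g^4\,\mathcal C\,\frac{T^8}{M^4}\ ,\\ \mathcal C={}&\frac{K(N^2-1)(2N^2-3)}{2N}\,h_N+\frac{N(K^2-1)(2K^2-3)}{2K}\,h_K\\&+3(N^2-1)(K^2-1)\Big(f_Nf_K+\tfrac16\nabla f_N\!\cdot\!\nabla f_K\Big)\\&+3(N+K)\Big[\frac{N^2-1}N\,f_N+\frac{K^2-1}K\,f_K\Big]+\frac{3(N+K)^2}{2NK}\ .\end{aligned}} \tag{3.12}$$

This holds for all $N$, $K$ and $\tau$. For two single branes it gives $\mathcal C=6$, with no perturbative or instanton corrections.

### 3.3. Large $N$ limit and comparison with supergravity

To analyse $h_N$ we write, following [10],

$$\mathrm{tr}X^4=\frac{2N^2-3}{N(N^2+1)}\,(\mathrm{tr}X^2)^2+S(X)\ . \tag{3.13}$$

The Gaussian average of $(\mathrm{tr}X^2)^2$ is $g^4(N^4-1)/4$, so the coefficient is the one for which $S_{aabb}=0$. This is the condition for $S(Z)$ to be orthogonal to $(\mathrm{tr}Z^2)^2$ in the free theory. The orthogonality persists at all couplings, since two- and three-point functions of half-BPS operators are not renormalised [16].

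The double-trace term has a coefficient of order $1/N$, but an expectation value of order $N^4$. It therefore contributes at leading order. At large $N$ its average factorises and is given by (3.9) with $\rho_1=\rho_2$. At fixed $\lambda$ the $\theta$-dependence is exponentially small in $N$, so $\nabla f\cdot\nabla f=(\lambda f')^2$. Defining

$$\langle\mathcal O[S]\rangle=4g^4N^3p_0^2\,\sigma(\lambda)\ , \tag{3.14}$$

we find from (3.11) and (3.13) that $h_N=h+O(N^{-2})$, with

$$h=f^2+\tfrac16(\lambda f')^2+\sigma\ .$$

For $K=1$ we have $\mathcal C\to N^3h$. This establishes (1.1) and (1.2).

Let us compare with section 2. By (3.4), (3.8) and (3.13), the double-trace contribution to $F_1/V_3$ is

$$-\frac1{16\pi^2M^4}\cdot\frac{g^4}{2N}\cdot\frac23\Big[\langle T_{\mu\nu}\rangle\langle T^{\mu\nu}\rangle+2\langle\ell\rangle^2\Big]\ .$$

This is precisely the first term of (2.7). Both of its coefficients, derived there from the Einstein equation, follow here from gauge theory. The single-particle operator $\mathcal O[S]$ is dual to $\nu$, and the second term of (2.7) fixes the normalisation:

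$$\sigma=\frac{90\,\nu_8}{(\pi T)^8}\ . \tag{3.15}$$

The sphere is undeformed in the black brane solution, so $\sigma(\infty)=0$ and $h(\infty)=f(\infty)^2=\frac9{16}$.

Formula (3.12) also goes beyond the probe approximation. For $K=1$ it gives the first $1/N$ correction at all $\lambda$:

$$\mathcal C=N^3\Big[h(\lambda)+\frac3N\,f(\lambda)+O(N^{-2})\Big]\ . \tag{3.16}$$

This can be checked at strong coupling. The gas of world-volume modes on the probe lives in the induced metric, and its free energy density is $-p_0(1-x)^{-3/2}$, where $x=r_0^4/r^4=\lambda^2T^4/16M^4$. The term linear in $x$ is $-\frac{\pi^2}{64}\lambda^2T^8/M^4$. This agrees with the second term of (3.16) for $f=\frac34$.

When $N$ and $K$ are both large, let $\lambda_1=g^2N$ and $\lambda_2=g^2K$. Then

$$\mathcal C=NK\Big\{N^2h(\lambda_1)+K^2h(\lambda_2)+3NK\Big[f(\lambda_1)f(\lambda_2)+\tfrac16\lambda_1\lambda_2f'(\lambda_1)f'(\lambda_2)\Big]\Big\}\ . \tag{3.17}$$

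Two black D3-branes at a common temperature, with any ratio of charges, thus have the long-distance potential

$$F_1=-\frac{\pi^2}{256}\,V_3\,g^4\,NK\,(N^2+3NK+K^2)\,\frac{T^8}{M^4}\ . \tag{3.18}$$

Per unit volume, the middle term is $-g^4\,T_1\!\cdot T_2/16\pi^2M^4$. With $r=2\pi\alpha'M$ and $2\kappa^2=(2\pi)^7\alpha'^4g_s^2$, this is the 10-d one-graviton exchange $-\kappa^2\,T_1\!\cdot T_2/4\pi^3r^4$ between the two thermal stress tensors.

## 4. Weak-coupling expansion

### 4.1. Three-loop term

Setting all $f$'s and $h$'s in (3.12) to 1 gives

$$F_1=-\frac{\pi^2}{144}\,V_3\,g^4\,NK\,(N^2+3NK+K^2+1)\,\frac{T^8}{M^4}\ . \tag{4.1}$$

The same result follows directly from (3.7), since the Gaussian average of $\mathrm{tr}_RX^4$ is $\frac12g^4NK(N^2+3NK+K^2+1)$. For $K=1$ the group factor is $N(N+1)(N+2)$, so $h(0)=1$.

The three-loop coefficient is therefore $\frac{16}9$ times the supergravity one. This disproves the equality conjectured in [4] and confirms the expectation of [1]. The coupling of the $F^4$ operator is protected, but its expectation value is not.

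### 4.2. Higher orders

The next orders would seem to require four-loop and five-loop graphs. They can be found from colour algebra instead.

Consider $\langle\mathcal O[P]\rangle$ in the $SU(N)$ theory. The operator contains only $P_{abcd}$, adjoint fields, covariant derivatives and commutators. The colour factor of any graph is thus a connected closed network with one vertex $P_{abcd}$ and an even number of vertices $f_{abc}$. Each $f_{abc}$ comes with one power of $g$.

Suppose there are two structure constants. Neither can have two legs on $P$, because $P$ is symmetric. Each must then have one leg on $P$ and two on the other structure constant, so the colour factor is proportional to $NP_{aabb}$. A structure independent of $P_{aabb}$ needs at least four structure constants, and first appears at order $g^4$.

We must also include the static modes, which produce odd powers of $g$ and logarithms. As in [17], integrate out the non-static modes. This turns $\mathcal O[P]$ into a sum of local operators of the 3-d theory. We may drop total derivatives and choose $\mathcal O[P]$ so that at $g=0$ it contains the bosons only through their derivatives, as in (3.1). A static boson $\varphi$ then enters either as $\partial\varphi$ or as $g\varphi$. At the Debye scale $\varphi\sim g^{1/2}T$ and $\partial\sim gT$, so each static leg costs at least $g^{3/2}$. There are three cases.

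1. Operators with three or more static legs contribute only beyond order $g^4$.
2. Operators with two static legs start at order $g^3$. Their coefficients are invariant tensors, hence proportional to $\delta_{ab}$. At leading order the trace of such a coefficient is a closed network with at most two structure constants, so it is $P_{aabb}$ times a power of $\lambda$. Corrections to the coefficient contribute at order $g^5$. The 3-d expectation values, at one and two loops, are $N^2-1$ times functions of $\lambda$.
3. The coefficient of the unit operator is a series in $g^2$, to which the previous paragraph applies. A new colour structure may occur at order $g^4$. It cannot be accompanied by a logarithm, since the dependence on the factorisation scale has to cancel against case 2.

It follows that, through relative order $\lambda^2\ln\lambda$,

$$\langle\mathcal O[P]\rangle=24\,P_{aabb}\,p_0^2\;w(\lambda)\ , \tag{4.2}$$

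with one function $w$ for all $P$ and all $N$.

Taking $P=S$ gives $\sigma=O(\lambda^2)$. Taking $P=(\phi^a\phi^a)^2$ and $N\to\infty$, and using factorisation and (3.9), gives $w=f^2+O(\lambda^2)$. To this order $f_N$ is independent of $N$ and is known [18]:

$$f=1-\tfrac32\bar\lambda+(3+\sqrt2)\,\bar\lambda^{3/2}+\tfrac32\bar\lambda^2\ln\bar\lambda+O(\bar\lambda^2)\ . \tag{4.3}$$

Therefore, for every $N\ge2$,

$$h_N=1-3\bar\lambda+2(3+\sqrt2)\,\bar\lambda^{3/2}+3\bar\lambda^2\ln\bar\lambda+O(\bar\lambda^2)\ . \tag{4.4}$$

This establishes (1.4). Inserted in (3.12), equations (4.3) and (4.4) give $F_1$ to the same order for all $N$ and $K$.

## 5. $\alpha'^3R^4$ string correction and strong-coupling expansion

Let $\gamma=\frac18\zeta(3)\lambda^{-3/2}$ and $x=r_0^4/r^4$. The black brane corrected by the Weyl$^4$ term has the form (2.1), with [3,19]

$$ds_5^2=r^2\big[-(1-x)A_1dt^2+d\vec y^{\,2}\big]+\frac{A_2\,dr^2}{r^2(1-x)}\ ,\qquad \nu=\tfrac{15}{32}\gamma\,(x^2+x^3)\ , \tag{5.1}$$

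$$A_1=1-15\gamma(5x+5x^2-3x^3)\ ,\qquad A_2=1+15\gamma(5x+5x^2-19x^3)\ .$$

Its temperature is given by $\pi T=r_0(1+15\gamma)$, and $f=\frac34(1+15\gamma)$. The 5-form terms that complete the Weyl$^4$ invariant do not modify this solution [20].

To use (3.15) at order $\gamma$, we must exclude a term proportional to $\gamma\,\mathrm{tr}\,t^2$ on its right-hand side. Such a term would mean that $\mathcal O[S]$ and the operator dual to $\nu$ differ by a multiple of $T_{\mu\nu}T^{\mu\nu}$. They would then have different three-point functions with two stress tensors.

Both of these three-point functions vanish. On the SYM side, the only dimension 4 half-BPS multiplet in the product of two stress tensor multiplets is that of $(\mathrm{tr}Z^2)^2$, to which $S$ is orthogonal. On the gravity side, the equation for $\nu$ has no source quadratic in the graviton. There is none at two derivatives, and the order $\gamma$ terms in the action are at least quartic in fluctuations around $AdS_5\times S^5$. Indeed, (5.1) satisfies $(\nabla^2-32)\nu=-\frac{135}2\gamma x^4$.

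Since $\nu_8=\frac{15}{32}\gamma(\pi T)^8$ is already of order $\gamma$, the leading-order normalisation in (3.15) suffices. We get

$$\sigma=\tfrac{675}{16}\gamma+\dots=\tfrac{675}{128}\,\zeta(3)\lambda^{-3/2}+\dots\ . \tag{5.2}$$

The term $(\lambda f')^2$ is of order $\gamma^2$, so (1.2) gives

$$h=\tfrac9{16}\big(1+30\gamma+75\gamma\big)=\tfrac9{16}\Big[1+\tfrac{105}8\,\zeta(3)\lambda^{-3/2}\Big]+\dots\ . \tag{5.3}$$

We made no assumption about $\alpha'$ corrections to the probe action. The gauge theory shows that they cannot change $h$ at this order. In particular, world-volume curvature-squared terms might have produced a $1/\lambda$ correction, but $h$ has none.

It follows that (5.3) should also be reproduced by the uncorrected action (2.6) in the background (5.1). Now $\partial_rC=4r^3e^{-\frac{40}3\nu}\sqrt{A_1A_2}$, and up to a constant

$$F=V_3T_3r^4\Big\{\sqrt{1-x}\,\Big[1-\gamma\big(\tfrac{75}2x+\tfrac{325}8x^2-\tfrac{155}8x^3\big)\Big]-1-\gamma\big(\tfrac{25}4x^2+\tfrac{505}8x^3\big)\Big\}\ . \tag{5.4}$$

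The coefficient of $x^2$ in the braces is $-\frac18(1+225\gamma)$. With $r_0^8=(\pi T)^8(1-120\gamma)$ this gives the factor $1+105\gamma$, as in (5.3).

In [1] the number $\frac{945}{32}$ appears in place of $\frac{105}8$. The difference has two sources. The factor $e^{-5\nu}$ that arises in dualising the flux is absent there, and so is the product of the two $O(x)$ terms in (5.4).

The flux factor can be tested independently. The depth of the potential must equal the derivative of the conformal free energy with respect to $N$ at fixed $g$. This was shown in [21], where Ferrari and Rovai also included $\alpha'^3$ terms. From (5.4),

$$F(r_0)-F(\infty)=-\tfrac12V_3T_3r_0^4\big(1+\tfrac{255}4\gamma\big)=-\tfrac{\pi^2}4NV_3T^4\big(1+\tfrac{15}4\gamma\big)\ . \tag{5.5}$$

As $\gamma\propto N^{-3/2}$, this is indeed the $N$-derivative of $-\frac{\pi^2}8N^2V_3T^4(1+15\gamma)$.

## Appendix A. Three-loop free energy to all orders in $T/M$

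Supersymmetry fixes the on-shell two- and three-point couplings of the light fields. After field redefinitions, the corrections to the low-energy action therefore start with four fields. They arise at order $g^4$ from one loop of massive multiplets. All power corrections to $F$ at this order are given by (3.5), with that loop expanded in $1/M^2$.

The one-loop amplitude is a sum of scalar boxes multiplied by a common helicity factor [22]. In the forward limit this factor is $s^2$. Normalising to (3.3), the amplitude for colours $a,b$ is

$$\mathcal A=\frac{g^4s^2}{12\pi^2M^4}\Big\{\mathrm{tr}_R(T^aT^aT^bT^b)\big[B(s,0)+B(-s,0)\big]+\mathrm{tr}_R(T^aT^bT^aT^b)\,B(s,-s)\Big\}\ , \tag{A.1}$$

where

$$B(s,t)=6\int\frac{d^4a\;\delta(1-\sum a_i)}{\big[1-(a_1a_3s+a_2a_4t)/M^2\big]^2}=6\sum_{n\ge0}\frac{(n+1)!}{(2n+3)!}\sum_{j=0}^nj!\,(n-j)!\,\frac{s^jt^{n-j}}{M^{2n}}\ . \tag{A.2}$$

Summed over the generators of $U(N)\times U(K)$, the two traces are $\frac14NK(N+K)^2$ and $\frac12NK(NK+1)$.

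Odd $n$ cancel in (A.1). For even $n$ we use $\sum_j(-1)^jj!\,(n-j)!=2(n+1)!/(n+2)$. With $n=2k$,

$$\sum_{a,b}\mathcal A=\frac{g^4NK}{4\pi^2}\sum_{k\ge0}\frac{(2k)!\,(2k+1)!}{(4k+3)!}\;c_k\Big(\frac s{M^2}\Big)^{2k+2},\qquad c_k=(N+K)^2+\frac{2k+1}{k+1}(NK+1)\ . \tag{A.3}$$

Using (3.5) and (3.6), we find the asymptotic series

$$F^{(3)}=-\frac{g^4NK}{8\pi^6}\,V_3T^4\sum_{k\ge0}16^{k+2}\,\frac{(2k)!\,(2k+1)!\,(2k+2)!\,(2k+3)!}{(4k+3)!}\,\Lambda(2k+4)^2\,c_k\Big(\frac TM\Big)^{4k+4}\ . \tag{A.4}$$

It describes the $M$-dependence of the free energy through three loops, up to terms exponentially small in $M/T$. The $k=0$ term is (4.1). The next one is

$$-\frac{2\pi^6}{525}\,V_3\,g^4NK\Big[(N+K)^2+\tfrac32(NK+1)\Big]\frac{T^{12}}{M^8}\ . \tag{A.5}$$

Every power $T^{4l+4}/M^{4l}$ with $l\ge1$ is thus present already at order $\lambda^2$. In supergravity this power comes with $\lambda^{2l}$, and the ansatz of [1] assumed the same leading power at weak coupling. That is correct only for $l=1$, the term for which the $F^4$ non-renormalisation theorem leads to (3.12).
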